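\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\N{\mathbb N}\def\M{\mathbb M}\def\E{\mathbb E}
\def\EE{\mathscr E}\def\D{\mathscr D}\def\B{\mathscr B}\def\X{\mathscr X}
\def\NN{\mathcal N}\def\LL{\Lambda}\def\lam{\lambda}\def\vv{\varepsilon}
\def\mac{{\mathbb M^{\rm ac}}}\def\pac{{\mathscr P^{\rm ac}}}
\def\Cp{{\rm Cap}_1}\def\d{\,{\rm d}}\def\1{{\bf 1}}\def\rv{\rho_{var}}
\allowdisplaybreaks

\title{\bf A Sharp Quasi-Regularity Criterion on the Space of Absolutely Continuous Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

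\begin{document}
\maketitle

\begin{abstract}
Let $\mac$ (resp.~$\pac$) be the space of finite (resp.~probability) measures having a density with respect to a reference measure on a Polish space. Ren, Wang and Wittmann derived the quasi-regularity of a Dirichlet form on these spaces from a bound of the energy by the first extrinsic derivative. We show that extrinsic derivatives of all orders may be added to the bound, the $k$-th one being measured on $L^k(\mu)$ with a weight of order $1/(k-2)!$. When imposed up to an error of small energy, the resulting condition is necessary as well as sufficient, see Theorem \ref{T1}. Unless the reference measure is purely atomic, the exponents cannot be lowered and the order of the weights cannot be raised, see Theorem \ref{T2}. In the purely atomic case, and only then, no bound is needed, see Theorem \ref{T3}. As applications, we find the optimal growth in the total mass, and treat an Ornstein--Uhlenbeck type form with common noise for which the first order criterion fails, see Corollary \ref{C1} and Example \ref{EX}.
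\end{abstract}

\tableofcontents

\section{Introduction}

To obtain a Markov process from a Dirichlet form on a space of measures, one has to verify quasi-regularity \cite{MR92}, and the main difficulty is the tightness of the capacity. The standard method is due to R\"ockner and Schmuland \cite{RS92,RS95}. It approximates the distance to a finite set by minima and maxima of test functions, whose energies are controlled by first derivatives. First order bounds have been used in this way for Fleming--Viot processes \cite{ORS}, on Wasserstein spaces \cite{RWW24}, and recently for stochastic thin-film equations \cite{GOS}; see \cite{DS} for the link with the Rademacher property. For absolutely continuous measures under the total variation distance, the best criterion known to us is \cite[Theorem 2.2]{RWW}, by Ren, Wang and Wittmann.

In this paper we weaken that criterion to a necessary and sufficient one, and determine how large the norm in it can be made.

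\medskip

Let $\M$ be the set of finite Borel measures on a Polish space $M$, and fix a $\sigma$-finite Radon measure $\lam\ne0$ on $M$. Put
$$\mac:=\{\mu\in\M:\mu\ll\lam\},\qquad \pac:=\{\mu\in\mac:\mu(M)=1\}.$$
We write $\mu(f):=\int f\d\mu$ and $h_\mu:={\rm d}\mu/{\rm d}\lam$, and equip both spaces with the complete separable metric $\rv(\mu,\nu):=\lam(|h_\mu-h_\nu|)$. They depend on $\lam$ only through its null sets, so we assume from now on that $\lam(M)=1$.

Let $\X$ be the class of cylindrical functions
$$u(\mu)=g(\mu(f_1),\dots,\mu(f_n)),\qquad n\in\N,\ f_i\in C_b(M),\ g\in C_b^1(\R^n),$$
and let $\|u\|_\infty:=\sup_\M|u|$. The extrinsic derivative of such a function is
$$D^Eu(\mu)=\sum_{i=1}^n(\partial_ig)(\mu(f_1),\dots,\mu(f_n))f_i,$$
and its convexity extrinsic derivative is $\tilde D^Eu(\mu)=D^Eu(\mu)-\mu(D^Eu(\mu))$.

Let $\LL$ be a probability measure on $\mac$, and $\EE$ a Dirichlet form in $L^2(\mac,\LL)$ whose domain has a dense subspace of quasi-continuous functions. By \cite[Theorem 2.2]{RWW}, $\EE$ is quasi-regular if
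\begin{equation}\label{old1}
\EE(u,u)\le C\Big(\|u\|_\infty^2+\sup_{\mu\in\mac}\big(\|D^Eu(\mu)\|_{L^1(\mu)}+\|D^Eu(\mu)\|_{L^\infty(\mu)}\big)^2\Big),\quad u\in\X,
\end{equation}
or if $\LL(\pac)=1$ and
\begin{equation}\label{old2}
\EE(u,u)\le C\Big(\|u\|_\infty^2+\sup_{\mu\in\pac}\|\tilde D^Eu(\mu)\|_{L^\infty(\mu)}^2\Big),\quad u\in\X.
\end{equation}

We now introduce derivatives of higher order. Let $\X^\infty$ be the subclass of $\X$ with $g\in C_b^\infty(\R^n)$. For $u\in\X^\infty$, $k\in\N$ and $p\in[1,\infty)$, set
$$D^k_\phi u(\mu):=\frac{{\rm d}^k}{{\rm d}t^k}\Big|_{t=0}u\big((1+t\phi)\mu\big),\qquad
\|D^{E,k}u(\mu)\|_p:=\sup_{\mu(|\phi|^p)\le1}|D^k_\phi u(\mu)|.$$
Since $D_\phi^ku(\mu)$ is a polynomial in the numbers $\mu(f_i\phi)$, it is defined for all $\phi\in L^1(\mu)$, and bounded $\phi$ suffice in the supremum. Note that $\|D^{E,1}u(\mu)\|_1=\|D^Eu(\mu)\|_{L^\infty(\mu)}$, while $\|D^{E,2}u(\mu)\|_2$ is the operator norm on $L^2(\mu)$ of the second extrinsic derivative. Our criterion uses
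\begin{equation}\label{norm}
\|u\|_*:=\|u\|_\infty+\sup_{k\ge1}\ \sup_{\mu\in\mac}\frac{k+\mu(M)}{(k-1)!}\,\|D^{E,k}u(\mu)\|_k\ \in[0,\infty].
\end{equation}
The term $k=1$ already dominates the suprema in \eqref{old1} and \eqref{old2}, up to a constant. So each of these two conditions implies, with another constant,
\begin{equation}\label{new}
\EE(u,u)\le C\|u\|_*^2,\quad u\in\X^\infty.
\end{equation}
The weights in \eqref{norm} have a simple meaning. The entropy $\lam(h_\mu\ln h_\mu)$ has $k$-th derivative $(-1)^k(k-2)!\,\mu(\phi^k)$ for $k\ge2$. Thus \eqref{new} only concerns functions which, at every order, are as regular as the entropy.

Minima and maxima destroy this regularity, so the test functions of \cite{RS95,RWW} are not available. Instead, we compare $\mu$ with its own coarse-graining by means of the triangular discrimination of Vincze and Le Cam (see \cite{To}), and estimate all derivatives of this quantity independently of the dimension.

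\medskip

The paper is organized as follows. In Section 2 we prove that \eqref{new} implies quasi-regularity, and that an approximate version of \eqref{new} is equivalent to it. In Section 3 we show that the exponents and weights in \eqref{norm} are optimal, and settle when the bound can be dropped. Section 4 contains two applications, the second of which shows that \eqref{new} is strictly weaker than \eqref{old1}.

\section{A necessary and sufficient criterion for quasi-regularity}

We begin with the facts from potential theory that will be used, and then state and prove the criterion.

\subsection{Quasi-regular Dirichlet form}

Let $\LL$ be a Borel probability measure on a Polish space $E$. As in \cite{RWW}, every Dirichlet form $(\EE,\D(\EE))$ in $L^2(E,\LL)$ is assumed to be symmetric with $1\in\D(\EE)$. We write $\EE(u):=\EE(u,u)$, which is $\infty$ off the domain, and $\EE_1(u):=\EE(u)+\LL(u^2)$. The capacity of an open set $O$ is
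$$\Cp(O):=\inf\{\EE_1(u):u\in\D(\EE),\ u\ge1\ \LL\text{-a.e.~on }O\},$$
and that of any other set is the infimum over its open supersets. A function is quasi-continuous if it is continuous on closed sets whose complements have arbitrarily small capacity.

\begin{defn}[{\cite[Definition IV.3.1]{MR92}}] The form is quasi-regular if the following hold.
\begin{enumerate}
\item[Q1)] $\inf\{\Cp(E\setminus K):K\text{ compact}\}=0$.
\item[Q2)] Quasi-continuous functions are dense in $(\D(\EE),\EE_1^{1/2})$.
\item[Q3)] Countably many quasi-continuous functions in $\D(\EE)$ separate the points outside a set of zero capacity.
\end{enumerate}
\end{defn}

We use the following standard facts, see \cite[Chapters I and III]{MR92} and \cite[Sections 1.4 and 2.1]{FOT}. The domain $\D(\EE)$ is a separable Hilbert space, normal contractions do not increase $\EE_1$, and the bounded elements form an algebra. The capacity is countably subadditive, and continuous along increasing sequences of open sets. Under Q2), each element of $\D(\EE)$ has a quasi-continuous version. Finally, if $u$ is quasi-continuous and $|u|\le e$ a.e.~for some $e\in\D(\EE)$, then
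\begin{equation}\label{cheb}
\Cp(\{|u|>r\})\le r^{-2}\EE_1(e),\quad r>0.
\end{equation}
Indeed, if $u$ is continuous on a closed set $F$, then $\{|u|>r\}\cup F^c$ is open, and $e/r+|e_0|\ge1$ a.e.~on this set whenever $e_0\ge1$ a.e.~on $F^c$.

\begin{defn} A uniformly bounded family $\B$ of Borel functions on $E$ is called \emph{almost $\EE$-bounded} if for every $\vv>0$ there exist $C<\infty$ and $e\in\D(\EE)$ with $\EE_1(e)\le\vv$, such that each $u\in\B$ admits $v\in\D(\EE)$ with
\begin{equation}\label{ab}
|u-v|\le e\quad\LL\text{-a.e.},\qquad \EE(v)\le C.
\end{equation}
\end{defn}

The case $e=0$ is an ordinary bound on the energy. Measuring an error by the least norm of a majorant is familiar from the theory of functional capacities, see \cite{FP}. Scalar multiples of an almost $\EE$-bounded family are clearly almost $\EE$-bounded.

\subsection{The criterion with extrinsic derivatives of all orders}

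\begin{thm}\label{T1} Let $(\EE,\D(\EE))$ be a Dirichlet form in $L^2(\mac,\LL)$ satisfying {\rm Q2)}. The following are equivalent.
\begin{enumerate}
\item[$(1)$] $(\EE,\D(\EE))$ is quasi-regular.
\item[$(2)$] The family $\{u\in\X^\infty:\|u\|_*\le1\}$ is almost $\EE$-bounded.
\item[$(3)$] For each bounded Lipschitz function $u$ on $(\mac,\rv)$, the singleton $\{u\}$ is almost $\EE$-bounded.
\end{enumerate}
In particular, \eqref{new} implies quasi-regularity. If $\LL(\pac)=1$, then $(1)$ is also equivalent to quasi-regularity in $L^2(\pac,\LL)$.
\end{thm}

The main implication is $(2)\Rightarrow(1)$, which contains both parts of \cite[Theorem 2.2]{RWW}. Condition (3) shows that no uniformity is needed once all Lipschitz functions are tested.

The proof rests on two lemmas. The first adapts the weak compactness argument of \cite{RS92,RS95} to almost $\EE$-bounded families.

\begin{lem}\label{L1} Let $(\EE,\D(\EE))$ be a Dirichlet form in $L^2(E,\LL)$.
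\begin{enumerate}
\item[$(1)$] If $\B$ is almost $\EE$-bounded, so is the family of pointwise limits of sequences in $\B$.
\item[$(2)$] Let $\{w_n\}_{n\ge1}$ be an almost $\EE$-bounded family of continuous non-negative functions with $w_n\to0$ pointwise. Then
$$\lim_{N\to\infty}\Cp\big(\big\{\min_{n\le N}w_n>r\big\}\big)=0,\quad r>0.$$
\item[$(3)$] Assume {\rm Q2)}. If continuous functions $u_i$, $i\in\N$, separate points and each $\{u_i\}$ is almost $\EE$-bounded, then {\rm Q3)} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $\vv$ and the corresponding $e$ and $C$. Let $\B\ni u_n\to u$ pointwise, and choose $v_n$ for $u_n$ as in \eqref{ab}. Then $\{v_n\}$ is bounded in $\D(\EE)$, so a subsequence converges weakly to some $v$ with $\EE(v)\le C$. Along this subsequence $u_n-v_n\to u-v$ weakly in $L^2(\LL)$, whence $|u-v|\le e$ a.e.

(2) Apply the preceding argument to $u_n=w_n$ and $u=0$, so that $|v|\le e$. By Mazur's lemma, for all large $N$ there is a convex combination $\bar v=\sum_{n\le N}c_nv_n$ with $\EE_1(\bar v-v)\le\vv$. Then
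$$0\le\min_{n\le N}w_n\le\sum_{n\le N}c_nw_n\le\bar v+e\le|\bar v-v|+2e\quad\text{a.e.}$$
By \eqref{cheb}, the capacity in question is at most $9\vv/r^2$ for these $N$.

(3) Choose quasi-continuous $v_{ij}\in\D(\EE)$ with $|u_i-v_{ij}|\le e_{ij}$ a.e.~and $\EE_1(e_{ij})\le8^{-j}$. By \eqref{cheb}, $\Cp(\{|u_i-v_{ij}|>2^{-j}\})\le2^{-j}$. Hence $\lim_jv_{ij}=u_i$ for all $i$ outside one set of zero capacity, and there the $v_{ij}$ separate points.
\end{proof}

The second lemma provides the test functions. Let
$$H(a,b):=\frac{ab}{a+b}=\frac{a+b}4-\frac{(a-b)^2}{4(a+b)}\quad(a,b>0),\qquad \hat\mu:=\frac{\mu+\lam}{1+\mu(M)}\quad(\mu\in\M).$$
The function $H$ is homogeneous of degree one, and $1$-Lipschitz in each variable.

\begin{lem}\label{L2}
\begin{enumerate}
\item[$(1)$] For $R\ge1$, the function $z_R(\mu):=\frac{\mu(M)}{R+\mu(M)}$ belongs to $\X^\infty$, and $\|z_R\|_*\le3$.
\item[$(2)$] Let $f_i,g_i\in C_b(M)$, $1\le i\le n$, be non-negative with $\lam(f_i),\lam(g_i)>0$, $\sum_if_i\le1$ and $\sum_ig_i\le1$. Then
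\begin{equation}\label{U}
U(\mu):=\sum_{i=1}^nH\big(\hat\mu(f_i),\hat\mu(g_i)\big)
\end{equation}
belongs to $\X^\infty$, and $\|\frac12-U\|_*\le213$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $U$ is obtained by inserting $(\mu(M),\mu(f_i),\mu(g_i))$ into
$$(s_0,s,s')\mapsto(1+s_0)^{-1}\sum_iH\big(s_i+\lam(f_i),s_i'+\lam(g_i)\big).$$
This map and each of its derivatives are bounded on a uniform neighbourhood of the cone $\{0\le s_i,s_i'\le s_0\}$. Multiplying it by a mollified indicator of a smaller neighbourhood, we see that $U\in\X^\infty$. Similarly $z_R\in\X^\infty$. Moreover, $0\le U\le\frac12$ and $0\le z_R\le1$.

To estimate the derivatives, fix $\mu\ne0$ and a bounded $\phi$, and write
$$m:=\mu(M),\qquad P_k:=\mu(|\phi|^k).$$

(1) We have $|\mu(\phi)|^k\le m^{k-1}P_k$ and
$$(R+m)^{k+1}\ge(k+1)Rm^k+\tbinom{k+1}2R^2m^{k-1}\ge\tfrac12kRm^{k-1}(k+m).$$
Therefore
$$|D_\phi^kz_R(\mu)|=\frac{k!\,R\,|\mu(\phi)|^k}{(R+m)^{k+1}}\le\frac{2(k-1)!}{k+m}P_k.$$

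(2) Put $\nu:=\mu+\lam$ and $\xi:=\phi\,{\rm d}\mu/{\rm d}\nu$, so that $\nu(|\xi|^k)\le P_k$. Let
$$\tau:=\frac{\nu(\xi)}{\nu(M)}=\frac{\mu(\phi)}{1+m},\quad a_i:=\nu(f_i),\quad b_i:=\nu(g_i),\quad x_i:=\frac{\nu(\xi f_i)}{a_i},\quad y_i:=\frac{\nu(\xi g_i)}{b_i}.$$
Replacing $\phi$ by $-\phi$ if necessary, we assume $\tau\ge0$. By Jensen's inequality, for every convex $\Phi\ge0$,
\begin{equation}\label{jen}
\sum_i\big(a_i\Phi(x_i)+b_i\Phi(y_i)\big)\le2\nu(\Phi(\xi)).
\end{equation}
For small $|t|$, define $A_k$ and $B_k$ by
$$G(t):=\sum_iH\big(a_i(1+tx_i),b_i(1+ty_i)\big)=\sum_{k\ge0}A_kt^k,\qquad \frac{G(t)}{1+t\tau}=\sum_{k\ge0}B_kt^k.$$
By homogeneity of $H$,
\begin{equation}\label{DU}
D_\phi^kU(\mu)=\frac{k!\,B_k}{1+m}.
\end{equation}
Consider one summand of $G$ and drop the index $i$. With $\theta:=\frac{ax+by}{a+b}$ and $\eta:=\frac{bx+ay}{a+b}$,
\begin{equation}\label{exp}
H\big(a(1+tx),b(1+ty)\big)=H(a,b)\frac{(1+tx)(1+ty)}{1+t\theta}=H(a,b)(1+t\eta)-\frac{ct^2}{1+t\theta},
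\end{equation}
where
\begin{equation}\label{c}
c:=H(a,b)(x-\theta)(\theta-y)=\frac{a^2(x-\theta)^2}{a+b}=\frac{b^2(y-\theta)^2}{a+b}.
\end{equation}
We estimate the coefficients in three steps.

(a) Let $k\ge2$. As $\theta$ lies between $x$ and $y$, one of these two numbers, say $x$, satisfies $|x|=|\theta|+|x-\theta|$. Then $|x|^k\ge\binom k2|\theta|^{k-2}(x-\theta)^2$, and \eqref{c} gives
\begin{equation}\label{cth}
c|\theta|^{k-2}\le\frac{2}{k(k-1)}\big(a|x|^k+b|y|^k\big).
\end{equation}
Summing over $i$ and using \eqref{exp} and \eqref{jen}, we obtain
\begin{equation}\label{Ak}
|A_k|\le8P_k/k^2,\quad k\ge2.
\end{equation}

(b) We claim that
\begin{equation}\label{Bk}
|B_k|\le36P_k/k,\quad k\ge1.
\end{equation}
By \eqref{exp}, the contribution of one summand to $B_k$ is at most
$$H(a,b)|\eta-\tau|\tau^{k-1}+c|s_k|$$
in absolute value, where $s_1:=0$ and $s_k:=\sum_{j=0}^{k-2}\theta^j\tau^{k-2-j}$ for $k\ge2$. Since $\eta$ lies between $x$ and $y$, and $H(a,b)\le a\land b$, we have $H(a,b)|\eta-\tau|\le a|x-\tau|+b|y-\tau|$. For the second term let $k\ge2$, and assume by symmetry that $y\le\theta\le x$.
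\begin{itemize}
\item If $|\theta|\ge\tau$, then $|s_k|\le(k-1)|\theta|^{k-2}$, and \eqref{cth} gives $c|s_k|\le\frac2k(a|x|^k+b|y|^k)$.
\item If $|\theta|<\tau$ and $x-\theta\le2(\tau-\theta)$, then $|s_k|\le2\tau^{k-1}/(\tau-\theta)$ and $c\le2b(\tau-\theta)(\tau-y)$. So $c|s_k|\le4\tau^{k-1}b|y-\tau|$.
\item If $|\theta|<\tau$ and $x-\theta>2(\tau-\theta)$, then $0<x-\theta<2(x-\tau)$. So
$$c|s_k|\le4a(k-1)\tau^{k-2}(x-\tau)^2\le\tfrac8kax^k,$$
because $x^k\ge\binom k2\tau^{k-2}(x-\tau)^2$.
\end{itemize}
Summing over $i$ and using \eqref{jen}, we arrive at
$$|B_k|\le\frac{16}kP_k+10\,\tau^{k-1}\nu(|\xi-\tau|).$$
Since $\nu(\xi-\tau)=0$, we have $\nu(|\xi-\tau|)=2\nu((\xi-\tau)^+)$. Together with $k\tau^{k-1}(\xi-\tau)^+\le|\xi|^k$, this proves \eqref{Bk}.

(c) Let $q:=m/(1+m)$. By H\"older's inequality, $P_j/m\le(P_k/m)^{j/k}$ for $1\le j\le k$. In particular $\tau\le q(P_k/m)^{1/k}$, and hence $\tau^{k-j}P_j\le q^{k-j}P_k$. Let $l:=\lceil k/2\rceil$. Iterating $B_j=A_j-\tau B_{j-1}$ gives
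$$B_k=(-\tau)^{k-l}B_l+\sum_{j=l+1}^k(-\tau)^{k-j}A_j.$$
Now $(k-l+1)q^{k-l}\le\sum_{j\ge0}q^j=1+m$ and $l(k-l+1)\ge k^2/4$. So \eqref{Ak} and \eqref{Bk} yield
$$|B_k|\le\Big(\frac{36q^{k-l}}l+\frac{32(1+m)}{k^2}\Big)P_k\le\frac{176(1+m)}{k^2}P_k.$$
Combining this with \eqref{DU} and \eqref{Bk}, we conclude that
\[\frac{k+m}{(k-1)!}|D_\phi^kU(\mu)|\le\frac{k^2|B_k|}{1+m}+k|B_k|\le212P_k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Steps (a)--(c) prove $(2)\Rightarrow(1)$, and steps (d) and (e) the remaining implications.

(a) Assume (2). Let $f_i,g_i$ be as in Lemma \ref{L2}(2), but only Borel measurable. They are $\lam$-a.e.~limits of continuous functions with the same properties: take non-negative $f_i^{(j)}\in C_b(M)$ converging a.e.~to $f_i$, divide by $1\lor\sum_lf_l^{(j)}$, and do the same for the $g_i$. So, by Lemmas \ref{L2} and \ref{L1}(1), the functions $\frac12-U$, with $U$ given by \eqref{U} for Borel $f_i,g_i$, form an almost $\EE$-bounded family.

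Let $\{\pi_n\}$ be a refining sequence of finite Borel partitions of $M$ which generates the Borel $\sigma$-algebra. Taking a single pair $f_1=g_1=\1_A$ gives $U(\mu)=\hat\mu(A)/2$. These continuous functions, for $A\in\bigcup_n\pi_n$ with $\lam(A)>0$, separate the points of $\mac$ together with $z_1$. Hence Q3) follows from Lemma \ref{L1}(3).

(b) Let $S_n$ be the conditional expectation under $\lam$ given $\pi_n$, so that $S_nh\to h$ in $L^1(\lam)$ for every $h\in L^1(\lam)$. For $l\ge n$, take the functions $f_A:=\1_A$ and $g_A:=S_n\1_A$, indexed by the non-null $A\in\pi_l$. Writing $\hat h:=h_{\hat\mu}$, we obtain
$$U(\mu)=\lam\big(H(S_l\hat h,S_n\hat h)\big)\longrightarrow\lam\big(H(\hat h,S_n\hat h)\big),\quad l\to\infty.$$
By Lemma \ref{L1}(1), the continuous functions
$$w_n(\mu):=\frac12-\lam\big(H(\hat h,S_n\hat h)\big)=\frac14\lam\Big(\frac{(\hat h-S_n\hat h)^2}{\hat h+S_n\hat h}\Big),\quad n\in\N,$$
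form an almost $\EE$-bounded family. Put
$$d_n(\mu):=\frac{\lam(|h_\mu-S_nh_\mu|)}{1+\mu(M)}.$$
Since $d_n(\mu)=\lam(|\hat h-S_n\hat h|)$, we have $w_n\le d_n/4\to0$ pointwise, and $w_n\ge d_n^2/8$ by the Cauchy--Schwarz inequality. Also, $\min_{n\le N}z_n(\mu)>\frac12$ if and only if $\mu(M)>N$. Applying Lemma \ref{L1}(2) to $\{z_n\}$ and to $\{w_n\}$, we get
\begin{equation}\label{two}
\lim_{N\to\infty}\Cp(\{\mu(M)>N\})=0,\qquad\lim_{N\to\infty}\Cp\big(\big\{\min_{n\le N}d_n>r\big\}\big)=0,\quad r>0.
\end{equation}

(c) Given $\vv>0$, by \eqref{two} and countable subadditivity there are $R$ and $N_j$ such that the closed set
$$K:=\{\mu(M)\le R\}\cap\bigcap_{j\ge1}\big\{\min_{n\le N_j}d_n\le1/j\big\}$$
satisfies $\Cp(K^c)\le\vv$. The $S_n$ are contractions of finite rank. So, for each $j$, the set $K$ lies within distance $(1+R)/j$ of a bounded subset of a finite-dimensional subspace of $L^1(\lam)$. Hence $K$ is totally bounded, and therefore compact. This proves Q1).

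(d) Assume (1). Let $\B$ be the family of $1$-Lipschitz functions on $\mac$ bounded by $1$. It contains every $u\in\X^\infty$ with $\|u\|_*\le1$, since
$$u(\mu_1)-u(\mu_0)=\int_0^1(\mu_1-\mu_0)\big(D^Eu(\mu_t)\big)\d t,\qquad\mu_t:=(1-t)\mu_0+t\mu_1,$$
and $|\mu_1-\mu_0|\ll\mu_t$ for $0<t<1$. So (2) and (3) follow if $\B$ is almost $\EE$-bounded.

Let $\vv>0$, and let $\{u_i\}$ be as in Q3). By subadditivity, there is a compact set $K$ with $\Cp(K^c)<\vv^2$ on which all $u_i$ are continuous and separate points. Take $0\le e_0\in\D(\EE)$ with $e_0\ge1$ a.e.~on $K^c$ and $\EE_1(e_0)\le\vv^2$. The algebra generated by $1$ and the functions $\arctan u_i$ lies in $\D(\EE)$, and is dense in $C(K)$ by the Stone--Weierstrass theorem. By the Arzel\`a--Ascoli theorem and truncation, there are finitely many $v_j\in\D(\EE)$ with $|v_j|\le1$ such that each $u\in\B$ satisfies $\sup_K|u-v_j|\le\vv$ for some $j$. Then \eqref{ab} holds with $C=\max_j\EE(v_j)$ and $e=\vv+2e_0$, and $\EE_1(e)^{1/2}\le(\EE_1(1)^{1/2}+2)\vv$.

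(e) Assume (3). Lemma \ref{L1}(3), applied to $1\land\rv(\cdot,\mu_i)$ for a dense sequence $\{\mu_i\}$, gives Q3). Suppose that Q1) fails. Then there are $r,c>0$ such that
$$\Cp(\{\rv(\cdot,F)>3r\})>c\quad\text{for all finite }F\ne\emptyset,$$
for otherwise an intersection as in (c) would give Q1). Start with a singleton $F_0$. Given finite sets $F_0,\dots,F_{n-1}$, the set $W:=\{\rv(\cdot,F_0\cup\dots\cup F_{n-1})>3r\}$ is covered by countably many open $r$-balls centred in $W$. So there is a finite $F_n\subset W$ such that $O_n:=\{\rv(\cdot,F_n)<r\}$ has capacity larger than $c$.

The sets $O_n$ are at mutual distance at least $r$. Hence for each $A\subset\N$ there is a bounded Lipschitz function $u_A$ equal to $\1_A(n)$ on $O_n$ for all $n$. By (3), choose $v_A,e_A\in\D(\EE)$ with $|u_A-v_A|\le e_A$ and $\EE_1(e_A)\le c/9$. If $A\ne B$, then $|v_A-v_B|+e_A+e_B\ge1$ a.e.~on some $O_n$, so $\EE_1(v_A-v_B)\ge c/9$. This contradicts the separability of $\D(\EE)$.

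Finally, if $\LL(\pac)=1$, then $\mac\setminus\pac$ is an open null set. It has zero capacity, so each of Q1)--Q3) holds on $\pac$ if and only if it holds on $\mac$.
\end{proof}

\section{Optimality of the criterion}

In this part we ask whether $\|\cdot\|_*$ may be replaced by a larger norm, or be dispensed with. The counterexamples are constructed on $\pac$, so they do not rely on large masses. For other examples of Dirichlet forms which are not quasi-regular, see \cite{RS95}.

\subsection{Optimal exponents and weights}

For $u\in\X^\infty$, let
$$[u]_{k,p}:=\sup\big\{|D_\phi^ku(\mu)|:\ \mu\in\pac,\ \mu(\phi)=0,\ \mu(|\phi|^p)\le1\big\}.$$
This seminorm increases as $p$ decreases, and
$$[u]_{1,1}\le\sup_{\mu\in\pac}\|\tilde D^Eu(\mu)\|_{L^\infty(\mu)}\le2[u]_{1,1}.$$
Given weights $a_k\in[0,\infty)$ and exponents $p_k\in[1,k]$, put
$$\NN(u):=[u]_{1,1}+\sup_{k\ge2}a_k[u]_{k,p_k}.$$
Condition \eqref{old2} corresponds to $a_k\equiv0$.

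\begin{thm}\label{T2} Suppose that $\lam$ is not purely atomic. The following are equivalent.
\begin{enumerate}
\item[$(1)$] For every probability measure $\LL$ on $\pac$, every Dirichlet form in $L^2(\pac,\LL)$ which satisfies {\rm Q2)} and, for some constant $C$,
$$\EE(u)\le C\big(\|u\|_\infty^2+\NN(u)^2\big),\quad u\in\X^\infty,$$
is quasi-regular.
\item[$(2)$] $\sup_{k\ge2}(k-2)!\,a_k<\infty$, and $p_k=k$ whenever $a_k>0$.
\end{enumerate}
If $(2)$ fails, there is a counterexample to $(1)$ which is local and conservative, and whose domain contains $\X$ as a dense subspace.
\end{thm}

When (2) fails, functions with $\NN(u)\le1$ turn out to be nearly affine along perturbations carried by small sets. The reason is the next lemma, in which the constant $(k-2)!$ appears.

\begin{lem}\label{L3} For $k\ge2$ and $\vv\in(0,1]$ there exists $R\ge2$ such that every $\varphi\in C^k([1,R])$ with
$$|\varphi'(s)|\le1,\qquad|\varphi^{(k)}(s)|\le\vv(k-2)!\,s^{1-k},\qquad s\in[1,R],$$
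satisfies $|\varphi''(1)|\le2\vv$.
\end{lem}

\begin{proof} This is trivial for $k=2$, so let $k\ge3$. On $[\frac12,1]$, the first and the $k$-th derivatives of $t\mapsto\varphi(Rt)/R$ are bounded by $1$ and $2^{k-1}(k-2)!$ respectively. By the Landau--Kolmogorov inequality on an interval, the intermediate derivatives are bounded by a constant $c_k$ depending only on $k$. Thus $|\varphi^{(j)}(R)|\le c_kR^{1-j}$ for $2\le j<k$. Taylor's formula for $\varphi''$ at $R$ gives
$$|\varphi''(1)|\le\sum_{j=2}^{k-1}\frac{c_kR^{1-j}R^{j-2}}{(j-2)!}+\vv(k-2)\int_1^\infty\Big(1-\frac1s\Big)^{k-3}\frac{{\rm d}s}{s^2}\le\frac{3c_k}R+\vv.$$
It remains to take $R$ large.
\end{proof}

Let $\lam_c$ be the normalized non-atomic part of $\lam$. By \cite[Theorem 17.41]{Ke}, some Borel map $T:M\to[0,1)$ sends $\lam_c$ to the Lebesgue measure. We identify a probability density $h$ on $[0,1)$ with $(h\circ T)\lam_c\in\pac$. This is an isometric embedding. Let $\mathscr H$ be the set of probability densities with $\frac12\le h\le\frac32$ and $h=1$ on $[\frac12,1)$. For $h\in\mathscr H$ and a bounded $y$ with $\int y=0$, write $\partial_y^ju(h):=\frac{{\rm d}^j}{{\rm d}t^j}\big|_{t=0}u(h+ty)$.

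\begin{lem}\label{L4} Suppose that condition $(2)$ of Theorem \ref{T2} fails, and let $\vv\in(0,1]$. Then the following holds for all small enough $\delta>0$. If $\NN(u)\le1$, $h\in\mathscr H$, $I\subset[0,\frac12)$ is an interval of length $\delta$, $|y|\le\frac12\1_I$ and $\int y=0$, then
$$|\partial_y^2u(h)|\le10\vv\delta.$$
\end{lem}

\begin{proof}
There is $k\ge2$ with $a_k>0$ such that $p:=p_k<k$ or $(k-2)!\,a_k\ge1/\vv$. Take $R$ from Lemma \ref{L3}. In both cases, all small $\delta$ satisfy
\begin{equation}\label{del}
\delta R\le\tfrac12,\qquad a_k^{-1}(\delta R)^{k/p-1}\le\vv(k-2)!.
\end{equation}
For a bounded $y$ supported in $I$, put $\bar y:=y-2(\int y)\1_{[1/2,1)}$ and $Q(y):=\partial^2_{\bar y}u(h)$. Then $Q$ is a quadratic form.

First let $0\le y\le\frac12\1_I$. For $s\in[1,R]$, set $h_s:=h+(s-1)\bar y$. On $I$ we have $h_s\ge sy$. On $[\frac12,1)$ we have $|\bar y|\le\delta$ and $h_s\ge\frac12$. So $h_s$ is a probability density, and $\phi_s:=\bar y/h_s$ satisfies
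$$|\phi_s|\le\frac1s,\qquad\int\phi_sh_s=0,\qquad\int|\phi_s|h_s\le\delta,\qquad\int|\phi_s|^ph_s\le\delta s^{1-p}.$$
The function $\varphi(s):=u(h_s)/\delta$ has derivatives $\varphi^{(j)}(s)=D^j_{\phi_s}u(h_s)/\delta$. Hence $|\varphi'|\le1$ and, by \eqref{del},
$$|\varphi^{(k)}(s)|\le\frac{(\delta s^{1-p})^{k/p}}{a_k\delta}=a_k^{-1}(\delta s)^{k/p-1}s^{1-k}\le\vv(k-2)!\,s^{1-k}.$$
Lemma \ref{L3} gives $|Q(y)|\le2\vv\delta$.

For $y$ as in the statement we have $\bar y=y$, and the claim follows from the parallelogram identity $Q(y)=2Q(y^+)+2Q(y^-)-Q(|y|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If (2) holds, then $\NN\le c\|\cdot\|_*$ for a constant $c$, and (1) follows from Theorem \ref{T1}. Suppose that (2) fails. We construct a diffusion form on countably many paths which start from the density $1$.

(a) Let $r_i(x):=(-1)^{\lfloor2^ix\rfloor}$ be the Rademacher functions. By Lemma \ref{L4}, choose integers $l_n\ge1$ with $l_{n+1}\ge l_n+4^n$ such that its conclusion holds for $\delta_n:=2^{-l_n}$ with $10\vv=2^{-n}$. For fixed $n$, divide $[0,\frac12)$ into $q:=1/(2\delta_n)$ dyadic intervals $I_1,\dots,I_q$, and let $Z_n:=\{l_n+1,\dots,l_n+4^n\}$. On each $I_j$, the functions $r_i$, $i\in Z_n$, are orthogonal and have mean zero. Let $\Gamma_n$ be the finite set of paths
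$$\gamma(t):=1+\frac12\sum_{j=1}^q\big[(qt-j+1)^+\land1\big]\,r_{i_j}\1_{I_j}\in\mathscr H,\qquad t\in[0,1],$$
indexed by $(i_1,\dots,i_q)\in Z_n^q$. Define
$$\LL:=\sum_{n\ge1}\frac{2^{-n}}{|\Gamma_n|}\sum_{\gamma\in\Gamma_n}{\rm d}t\circ\gamma^{-1},\qquad
\EE^{(n)}(u):=\frac1{|\Gamma_n|}\sum_{\gamma\in\Gamma_n}\int_0^1|(u\circ\gamma)'|^2\d t,\qquad\EE:=\sum_{n\ge1}\EE^{(n)}.$$

(b) Put $y_{i,j}:=\frac12r_i\1_{I_j}$. By orthogonality, $\|\sum_{i\in Z_n}c_i\,qy_{i,j}\|_{L^1}\le\frac14(\sum c_i^2)^{1/2}$. So every linear functional $\ell$ on the bounded mean-zero functions with $|\ell(y)|\le\|y\|_{L^1}$ satisfies
\begin{equation}\label{bes}
\frac1{|Z_n|}\sum_{i\in Z_n}\ell(qy_{i,j})^2\le\frac{4^{-n}}{16}.
\end{equation}
For $t\in(\frac{j-1}q,\frac jq)$ we have $\gamma'(t)=qy_{i_j,j}$. If $u\in\X$, the chain rule and \eqref{bes}, applied to the finitely many linear functionals on which $u$ depends, give $\EE^{(n)}(u)\le C_u4^{-n}$. So $\EE$ is finite on $\X$.

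Now let $u\in\X^\infty$ with $\NN(u)\le1$. For $t$ as above, Lemma \ref{L4} gives
$$|(u\circ\gamma)'(t)|\le|\ell(qy_{i_j,j})|+q\,2^{-n}\delta_n,\qquad\ell(y):=\partial_yu\big(\gamma(\tfrac{j-1}q)\big).$$
Here $|\ell(y)|\le\|y\|_{L^1}$, and $\ell$ depends only on $i_1,\dots,i_{j-1}$. Averaging first over $i_j$ and using \eqref{bes}, we get $\EE^{(n)}(u)^{1/2}\le2^{-n}(\frac14+\frac12)$. By homogeneity,
$$\EE(u)\le\NN(u)^2,\quad u\in\X^\infty.$$

(c) The class $\X$ is dense in $L^2(\LL)$, being an algebra which contains the constants and generates the Borel $\sigma$-algebra. For each of the countably many paths $\gamma$, the map $u\mapsto u\circ\gamma$ is continuous from $L^2(\LL)$ to $L^2(0,1)$. So $(\EE,\X)$ is a sum of closable forms, and hence closable. By the chain rule, its closure is a Dirichlet form with $\EE(1)=0$, and it satisfies Q2).

For $v\in\D(\EE)$, each $v\circ\gamma$ belongs to $H^1(0,1)$, and the formula for $\EE(v)$ remains valid. In particular $\EE$ is local. The continuous versions of all the $v\circ\gamma$ take a common value $v_0$ at $t=0$, since this is true on $\X$. The Sobolev inequality on one fixed path gives a constant $c>0$ such that
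\begin{equation}\label{root}
\EE_1(v)\ge c\,v_0^2,\quad v\in\D(\EE).
\end{equation}

(d) Let $\gamma\in\Gamma_n$ and $\tilde\gamma\in\Gamma_{n'}$ with $n<n'$. On each dyadic subinterval of $[0,\frac12)$ of length $\delta_{n'}$, the density $\gamma(1)$ is constant, equal to $\frac12$ or $\frac32$, whereas $\tilde\gamma(1)$ takes each of these values on half of the interval. Thus $\rv(\gamma(1),\tilde\gamma(1))=\frac14$. Consequently, a compact set $K$ contains endpoints of paths in $\Gamma_n$ for only finitely many $n$.

Let $v\in\D(\EE)$ with $v\ge1$ a.e.~on the open set $K^c$. For all large $n$ and all $\gamma\in\Gamma_n$, the continuous version of $v\circ\gamma$ is then at least $1$ at $t=1$, so that $\EE^{(n)}(v)\ge((1-v_0)^+)^2$. Since $\sum_n\EE^{(n)}(v)<\infty$, this forces $v_0\ge1$. By \eqref{root}, $\Cp(K^c)\ge c$ for every compact $K$, and Q1) fails.
\end{proof}

\begin{rem} Lemma \ref{L4} uses only one index $k$, and $[u]_{k,p}\le[u]_{k,k}$ for $p\ge k$. So, if only finitely many $a_k$ are non-zero and the $p_k\in[1,\infty)$ are arbitrary, Theorem \ref{T2}(1) holds if and only if $p_k\ge k$ whenever $a_k>0$. We do not determine the best weights when $p_k>k$ for infinitely many $k$.
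\end{rem}

\subsection{Quasi-regularity without an upper bound}

\begin{thm}\label{T3} The measure $\lam$ is purely atomic if and only if, for every probability measure $\LL$ on $\mac$, every Dirichlet form in $L^2(\mac,\LL)$ with {\rm Q2)} and $\X\subset\D(\EE)$ is quasi-regular. The same holds with $\pac$ in place of $\mac$.
\end{thm}

\begin{proof}
If $\lam$ is not purely atomic, Theorem \ref{T2} with $a_2=p_2=1$ provides a counterexample.

Let $\lam$ be carried by $\{x_1,x_2,\dots\}$, and let $\X\subset\D(\EE)$. Then Q3) holds, because $\X$ contains a sequence which separates points. Consider the linear maps
$$C_b^1(\R)\ni g\mapsto\big[\mu\mapsto g(\mu(M))\big],\qquad C_b(M)\ni f\mapsto\Big[\mu\mapsto\frac{\mu(f)}{1+\mu(M)}\Big].$$
They take values in $\X$, by the cut-off argument in the proof of Lemma \ref{L2}, and they are continuous into $L^2(\LL)$. By the closed graph theorem, they are bounded into $\D(\EE)$. Choosing $g(s)=s/(n+|s|)$, we get $\sup_n\EE(z_n)<\infty$. Letting continuous functions $0\le f\le1$ increase to the indicator of $M\setminus\{x_1,\dots,x_n\}$, we see from Lemma \ref{L1}(1) that the functions
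$$d_n(\mu):=\frac{\lam(|h_\mu-S_nh_\mu|)}{1+\mu(M)},\qquad S_nh:=h\1_{\{x_1,\dots,x_n\}},$$
form an almost $\EE$-bounded family. Since $d_n\to0$ pointwise, Lemma \ref{L1}(2) gives \eqref{two}. Step (c) in the proof of Theorem \ref{T1} then gives Q1).
\end{proof}

\section{Applications}

The first application uses the error term $e$ in \eqref{ab}, and the second uses the derivatives of higher order.

\subsection{Optimal growth in the total mass}

Condition \eqref{old1} implies the bound below with $\omega(s)=1+s$. The exact range of admissible weights is given by an integral test.

\begin{cor}\label{C1} Let $\omega:[0,\infty)\to(0,\infty)$ be continuous. The bound
\begin{equation}\label{osg}
\EE(u)\le C\Big(\|u\|_\infty^2+\sup_{\mu\in\mac}\omega(\mu(M))^2\|D^Eu(\mu)\|^2_{L^\infty(\mu)}\Big),\quad u\in\X,
\end{equation}
implies quasi-regularity for all $\LL$ and all Dirichlet forms in $L^2(\mac,\LL)$ satisfying {\rm Q2)} if and only if $\int_0^\infty\omega(s)^{-1}\d s=\infty$.
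\end{cor}

\begin{proof}
(a) Let the integral diverge. Choose $g_n\in C^1(\R)$ with $g_n=0$ on $(-\infty,n]$, $g_n=1$ near $\infty$, and $0\le g_n'\le1/\omega$ on $[0,\infty)$. By \eqref{osg}, the functions $\mu\mapsto g_n(\mu(M))$ are bounded in $\D(\EE)$. They tend to zero pointwise, hence weakly. So, for $\vv>0$, some convex combination $e$ of them has $\EE_1(e)\le\vv$, and $e=1$ on $\{\mu(M)\ge R\}$ for some $R$. If $\|u\|_*\le1$, then $v:=(1-e)u\in\X$ satisfies
$$|u-v|\le e,\qquad\EE(v)\le C\Big(1+\big(1+\max_{[0,R]}\omega\big)^2\Big).$$
So Theorem \ref{T1}(2) holds.

(b) Let $L:=\int_0^\infty\omega^{-1}\d s<\infty$, and let $\LL$ be the image of ${\rm e}^{-s}\d s$ under $s\mapsto s\lam$. Consider the Dirichlet form $\EE(v):=\int_0^\infty\omega|g'|^2\d s$, defined on all $v(\mu)=g(\mu(M))$ with $g$ locally absolutely continuous on $[0,\infty)$ and of finite energy. Its domain consists of continuous functions. It satisfies \eqref{osg} with $C=L$, since $|\frac{\rm d}{{\rm d}s}u(s\lam)|\le\|D^Eu(s\lam)\|_{L^\infty(s\lam)}$ for $s>0$. Moreover,
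$$\sup|g|\le\LL(|v|)+(L\,\EE(v))^{1/2}\le\big((1+L)\EE_1(v)\big)^{1/2}.$$
Compact sets have bounded mass, so their complements have positive $\LL$-measure, and therefore capacity at least $1/(1+L)$. Thus Q1) fails.
\end{proof}

\subsection{An O-U type form with common noise}

\begin{exa}\label{EX}
Let $M=\R/\mathbb Z$ with the Lebesgue measure $\lam$. Take the orthonormal basis ${\bf e}_0=1$, ${\bf e}_n=\sqrt2\cos(2\pi n\,\cdot)$, ${\bf e}_{-n}=\sqrt2\sin(2\pi n\,\cdot)$, $n\ge1$, so that ${\bf e}_n'=-2\pi n\,{\bf e}_{-n}$ for all $n\in\mathbb Z$. For independent standard Gaussian variables $\xi_n$, let
$$\zeta:=\sum_{n\in\mathbb Z}\sigma_n\xi_n{\bf e}_n,\qquad\sigma_0:=1,\quad\sigma_n:=(2\pi|n|)^{-1}\ \ (n\ne0).$$
Then $\zeta-\zeta(0)$ is a Brownian bridge. Let $\LL$ be the law of $\zeta^2\lam$. On the subclass $\X_s\subset\X^\infty$ with smooth $f_i$, consider
$$\EE(u):=\int_\mac\Big\{\mu\big(|D^Eu(\mu)|^2\big)+|Xu(\mu)|^2\Big\}\d\LL(\mu),\qquad Xu(\mu):=\mu\big((D^Eu(\mu))'\big).$$
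The first term is the O-U type form of \cite[Example 3.6]{RWW}, which is closable. The second describes a Brownian rotation common to all particles. Since rotations preserve $\LL$, the operator $X$ is skew-symmetric in $L^2(\LL)$, so this term is closable too. The closure of $\EE$ is a conservative Dirichlet form satisfying Q2). We show that it satisfies \eqref{new}, and hence \emph{is quasi-regular, although \eqref{old1} fails}.

(a) Let $u\in\X_s$ with $\|u\|_*\le1$, and put $F(z):=u(z^2\lam)$ for $z\in L^2(\lam)$. With $\mu=z^2\lam$ and $\phi=\1_{\{z\ne0\}}\psi/z$,
$$\nabla F(z)=2zD^Eu(\mu),\qquad\nabla^2F(z)(\psi,\psi)=2\lam\big(\psi^2D^Eu(\mu)\big)+4D_\phi^2u(\mu).$$
So $\|\nabla F\|_{L^2(\lam)}\le1$, and the operator norm of $\nabla^2F$ is at most $4$. Let $\zeta_N$ be the partial sum of $\zeta$ over $|n|\le N$. Integration by parts on $M$ gives
$$Xu(\zeta_N^2\lam)=-\langle\nabla F(\zeta_N),\zeta_N'\rangle=\sum_{|n|\le N}\xi_nv_n,\qquad v_n:=2\pi n\sigma_n\langle\nabla F(\zeta_N),{\bf e}_{-n}\rangle.$$
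As a function of $(\xi_n)_{|n|\le N}$, the vector field $v$ has divergence
$$\sum_{|n|\le N}2\pi n\sigma_n^2\,\nabla^2F(\zeta_N)({\bf e}_n,{\bf e}_{-n})=0,$$
because the terms $n$ and $-n$ cancel. Gaussian integration by parts therefore yields
$$\E\big|Xu(\zeta_N^2\lam)\big|^2=\E|v|^2+\E\sum_{n,l}(\partial_lv_n)(\partial_nv_l)\le1+16\sum_l\sigma_l^2<19.$$
By Fatou's lemma, $\EE(u)\le20\|u\|_*^2$ on $\X_s$.

Now let $u\in\X^\infty$, and let $T_t$ be the heat semigroup on $M$. Then $u\circ T_t\in\X_s$ converges pointwise to $u$ as $t\downarrow0$. For $\mu\ne0$ we have $D^k_\phi(u\circ T_t)(\mu)=D^k_{\phi_t}u(T_t\mu)$ with $\phi_t:=T_t(\phi h_\mu)/T_th_\mu$, and $(T_t\mu)(|\phi_t|^k)\le\mu(|\phi|^k)$ by Jensen's inequality. So $\|u\circ T_t\|_*\le\|u\|_*$, and \eqref{new} follows from the lower semicontinuity of $\EE$.

(b) Suppose that \eqref{old1} holds. Let $f_1,\dots,f_n$ be smooth with $|f_j|\le1$. Let $\chi_1,\dots,\chi_n\in\X_s$ be non-negative with $\sum_j\chi_j\le\1_{\{\mu(M)\le2\}}$, and set
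$$u_N(\mu):=\frac1N\sum_{j=1}^n\chi_j(\mu)\sin\big(N\mu(f_j)+\vartheta_j\big),\qquad\vartheta\in[0,2\pi]^n.$$
By \eqref{old1}, $\EE(u_N)\le9C+O(1/N)$ uniformly in $\vartheta$. Averaging over $\vartheta$ and letting $N\to\infty$, we obtain
$$\sum_{j=1}^n\int\chi_j(\mu)^2\mu(f_j')^2\d\LL(\mu)\le18C.$$
Partition $\{\mu(M)<1\}$ into Borel sets $A_j$ on which $|\mu(f_j')|$ is the largest of the $n$ values. Take
$$\chi_j=\kappa(\mu(M))\,\frac{2\psi_j^2}{1+(\sum_i\psi_i^2)^2},$$
where $\kappa$ is smooth with $\1_{[-1,1]}\le\kappa\le\1_{[-2,2]}$, and let $\psi_j\in\X_s$ tend to $\1_{A_j}$ $\LL$-a.e. Fatou's lemma gives
$$\int_{\{\mu(M)<1\}}\max_{j\le n}\mu(f_j')^2\d\LL(\mu)\le18C.$$
Now let $\{f_j\}$ be $C^1$-dense among the smooth functions bounded by $1$, and let $n\to\infty$. It follows that $\zeta^2$ has bounded variation a.s.~on the event $\{\lam(\zeta^2)<1\}$, which has positive probability. This is impossible, since a Brownian bridge has infinite variation on every interval.
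\end{exa}

\end{document}
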